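\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\para}[1]{\smallskip\paragraph{\textbf{#1.}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\reg}{Reg}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title[Payoff-based subspace learning]{Payoff-based subspace learning:\\ the minimax regret of bandit $k$-PCA}
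\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper examines online principal component analysis (PCA) when the learner selects a $k$-dimensional subspace of $\R^d$ and only observes the variance that it captures. The minimax regret of this problem was recently found for $k=1$. We determine it up to logarithmic factors for all $2\le k\le d/2$, all horizons $T$, and gain matrices of any rank. When the data are vectors in the unit ball, the rate is
\[
\min\bigl\{T,\; k\,d^{1/3}T^{2/3},\; \sqrt{d^{3}kT}\bigr\},
\]
whereas the long-run rate for $k=1$ is $\sqrt{dT}$. A second component thus creates a $T^{2/3}$ regime and multiplies the long-run regret by the dimension. Our first result attains the middle term by running matrix multiplicative weights with a one-point gradient estimator, following an approach developed for quantum games. We then adapt the estimator to the learner's eigenbasis and attain the last term with a barrier method; both algorithms run in polynomial time. Lastly, we prove a matching lower bound by means of an adaptive adversary that tracks the learner's posterior. This bound loses no logarithms, so it also sharpens the best known lower bound for $k=1$.
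\end{abstract}

\maketitle
\allowdisplaybreaks

%======================================================================
\section{Introduction}
\label{sec:intro}

Principal component analysis summarizes data in $\R^d$ by the $k$-dimensional subspace that retains the most variance. In its online version, due to Warmuth and Kuzmin \cite{WK08}, the learner commits to a subspace before each data point arrives and competes with the best fixed subspace. If the data point is revealed afterwards, the problem is well understood: a capped variant of \emph{matrix multiplicative weights} (MMW) \cite{TRW05,WK08} has regret of order $\sqrt T$ with logarithmic dependence on $d$, and the optimal rates are known \cite{NKW16}.

However, a sensor that measures intensity reports the energy of a signal in the chosen subspace and not the signal itself. Kot{\l}owski and Neu \cite{KN19} modeled this situation as \emph{bandit PCA}. For gain matrices of rank at most $r$, they obtained an $\bigoh(d\sqrt{rT\log T})$ regret bound, and Blanchard, Ostrovskii and Saha \cite{BOS26} recently showed that the minimax rate against adaptive adversaries is $r\sqrt{dT}$ up to logarithms. Both works concern a single component, $k=1$.

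As far as we know, the minimax regret for $k\ge2$ has remained open. The payoff is linear in the chosen projector and is at most $s=\min\{r,k\}$, so generic linear bandit methods apply. Up to logarithms, they give $s\sqrt{d^3kT}$ by enumerating an exponentially large net \cite{BCK12}, and $sd^2\sqrt T$ in polynomial time \cite{HK16}. For $k=r=1$ the better of these bounds is too large by a factor of $d$, so one might expect a similar improvement for $k\ge2$. Lower bounds for the commuting special case of $k$-set bandits do not exclude this, since they are of order $k\sqrt{dkT}$ even for gains of full rank \cite{Ito19}.

\para{Our results in the context of earlier work}
We show that, for $2\le k\le d/2$, the minimax regret against adaptive adversaries is
\begin{equation}
\label{eq:rate}
\Phi=\min\Bigl\{sT,\;\; k\,(d\,r^2s)^{1/3}\,T^{2/3},\;\; s\sqrt{d^3kT}\Bigr\}
\end{equation}
up to a factor $\bigoh(\sqrt{\log(dT)})$. The reason for the gap between $k=1$ and $k=2$ is that the learner sees only the sum of the payoffs of its components. The adversary can make one known direction valuable and noisy. If the learner keeps this direction, its noise masks all the others; if the learner drops it, the observation is accurate but expensive. The last two terms of \eqref{eq:rate} are the costs of these two options.

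Our algorithms build on the work of Lotidis, Mertikopoulos, Bambos and Blanchet \cite{LMBB23} on quantum games. Their idea is to run MMW on scalar payoffs by adapting the one-point estimators of \cite{Spa92,FKM05} to semidefinite constraints: one samples a traceless direction and mixes the current state with a central reference point to stay feasible. We transfer this construction to mixtures of rank-$k$ projectors, where it attains the middle term of \eqref{eq:rate}. For the last term, we sample many diagonal and off-diagonal directions in the learner's eigenbasis and pass the estimate to the barrier method of \cite{AHR12}. This second sampler uses the random signs of \cite{KN19} as a building block. Its rate equals that of the net-based method, so the gain there is computational. MMW was also used for subspace learning in \cite{GRES16}, in a model where coordinates of the data are observed.

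The main technical step is the lower bound. From \cite{BOS26} we take the idea of an adversary that removes reward from directions which the learner has discovered. We implement it by truncating the spectrum of the posterior mean of a hidden projector. The information in the payoffs is then bounded through Fisher information and a logarithmic Sobolev inequality, a device due to Aras et al.\ \cite{ALPC19}. For other recent bandit lower bounds based on Fisher information or on the learner's posterior, see \cite{RH26,Jin26}. Our argument loses only universal constants. For $k=1$ it gives $\Omega(\min\{T,r\sqrt{dT}\})$, which removes both logarithmic factors from the lower bound of \cite{BOS26}.

\para{Notation}
We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the operator, Frobenius and nuclear norms; for vectors, $\|\cdot\|$ is the Euclidean norm. The semidefinite order is denoted by $\preceq$, and $c,C$ are positive universal constants that may change from line to line.

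%======================================================================
\section{Problem setup and preliminaries}
\label{sec:prelims}

Throughout the paper, $1\le k\le d/2$, $1\le r\le d$, $T\ge2$ and $s=\min\{r,k\}$.

\para{Bandit $k$-PCA}
Let $\cP$ be the set of orthogonal projectors of rank $k$ on $\R^d$. Each round $t=1,\dots,T$ unfolds as follows:
\begin{enumerate}
\item The adversary selects a symmetric \emph{gain matrix} $G_t$ of rank at most $r$ with $0\preceq G_t\preceq I$.
\item Simultaneously, the learner selects $P_t\in\cP$.
\item The learner earns $y_t=\tr[G_tP_t]\in[0,s]$ and observes nothing else.
\end{enumerate}
Both sides may use private randomness and the history $\cH_t=(P_1,y_1,\dots,P_{t-1},y_{t-1})$. Classical PCA is the case $r=1$, where $G_t=x_tx_t^\top$ with $\|x_t\|\le1$ and $y_t=\|P_tx_t\|^2$. We let $\cF_t$ be the $\sigma$-field generated by $G_t$ and everything that precedes round $t$.

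\para{Regret}
As in \cite{KN19,BOS26}, performance is measured by the pseudo-regret
\begin{equation}
\reg_T=\max_{P\in\cP}\ \ex\sum_{t=1}^T\tr[G_t(P-P_t)].
\end{equation}
The \emph{minimax regret} $\reg_T^*$ is the infimum over learners of the supremum of $\reg_T$ over adversaries. Every learner satisfies $\reg_T\le sT$. For one component, the state of the art is the following.

\begin{theorem}[Blanchard, Ostrovskii and Saha \cite{BOS26}]
\label{thm:BOS}
If $k=1$, then
\[
\frac{c\,\min\{T,\,r\sqrt{dT/\log(ed)}\}}{\log(eT)}\le\reg_T^*\le C\,r\sqrt{dT}\,\log^3(edT).
\]
\end{theorem}

\para{Mixed states}
The convex hull of $\cP$ is
\[
\cX=\{X=X^\top:\ 0\preceq X\preceq I,\ \tr X=k\},
\]
and its center is $R=(k/d)I$. To \emph{play} $X=\sum_i\lambda_iu_iu_i^\top\in\cX$ means to draw a projector with mean $X$, in the following way. Split $[0,k)$ into consecutive half-open intervals of lengths $\lambda_1,\dots,\lambda_d$, draw $\zeta$ uniformly from $[0,1)$, and project onto the eigenvectors $u_i$ whose intervals meet $\zeta+\mathbb Z$. Exactly $k$ of them are selected, and $u_i$ is selected with probability $\lambda_i$.

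%======================================================================
\section{The capped matrix multiplicative weights algorithm}
\label{sec:mmw}

Given symmetric input matrices $\hat V_t$ and a step-size $\eta>0$, the algorithm of Warmuth and Kuzmin \cite{WK08} starts at $X_1=R$ and iterates
\begin{equation}
\label{eq:MMW}
\tag{MMW}
X_{t+1}=\capp\bigl(\exp(\log X_t+\eta\hat V_t)\bigr).
\end{equation}
Here $\capp(Y)$ replaces each eigenvalue $\lambda$ of $Y\succ0$ by $\min\{1,\kappa\lambda\}$, where $\kappa>0$ makes the trace equal to $k$. Its analysis rests on a standard inequality for the relative entropy $\cD(A,B)=\tr[A\log A-A\log B-A+B]\ge0$.

\begin{restatable}{lemma}{Energy}
\label{lem:energy}
For every $P\in\cP$, the iterates of \eqref{eq:MMW} satisfy
\[
\cD(P,X_{t+1})\le\cD(P,X_t)+\eta\tr[\hat V_t(X_t-P)]+\tr\bigl[X_t\bigl(e^{\eta\hat V_t}-I-\eta\hat V_t\bigr)\bigr].
\]
\end{restatable}

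With full information one plays $X_t$ and takes $\hat V_t=G_t$. Since $\cD(P,R)=k\log(d/k)$, the lemma then bounds the regret by $k\log(d/k)/\eta+\eta sT$ for $\eta\le1$. In our setting, $\hat V_t$ has to be built from the single number $y_t$.

%======================================================================
\section{Subspace learning from scalar feedback}
\label{sec:estimates}

All elements of $\cX$ have the same trace, so it suffices to estimate $G_t$ up to a multiple of the identity. We construct two such estimators.

\subsection{Gradient estimation around the center}
\label{sec:central}

The sampler of \cite{LMBB23} queries a convex combination of the current state and a perturbation of a reference point. We realize this combination as a lottery, and we make the perturbation large enough to reach $\cP$. Let $D=(d-1)(d+2)/2$ be the dimension of the space of traceless symmetric matrices, and let $\delta=\sqrt{k(d-k)/d}$. Every $P\in\cP$ equals $R+\delta Z$ for a traceless $Z$ with $\|Z\|_F=1$. Given a state $X_t$ and an exploration rate $\gamma\in(0,1]$, the learner proceeds as follows:
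\begin{enumerate}[\bfseries Step 1.]
\item With probability $1-\gamma$, play $X_t$ and set $\hat V_t=0$.
\item Otherwise, draw $P_t=R+\delta Z_t$ from the rotation-invariant law on $\cP$ and form the \emph{central estimator}
\begin{equation}
\label{eq:CE}
\tag{CE}
\hat V_t=\frac{D}{\gamma\delta}\,y_t\,Z_t.
\end{equation}
\end{enumerate}
An exploration round may cost up to $s$. In exchange, its payoff is typically of order $rk/d$, which keeps the variance of \eqref{eq:CE} small.

\subsection{Gradient estimation in the learner's eigenbasis}
\label{sec:local}

To avoid this cost, we must perturb the current state without changing its mean. Let $X=\sum_i\lambda_iu_iu_i^\top\in\cX$ with $0<\lambda_i<1$, and define
\[
w_{ij}=\sqrt{\min\{\lambda_i\lambda_j,\ (1-\lambda_i)(1-\lambda_j)\}},
\qquad
E_{ij}=u_iu_j^\top+u_ju_i^\top.
\]
For $i\ne j$, the number $w_{ij}$ is the largest feasible step along $\pm E_{ij}$. Our aim is to take many of these steps at once.

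\para{Grouping the spectrum}
Call $i$ \emph{heavy} if $\lambda_i>1/2$ and \emph{light} otherwise. There are fewer than $2k$ heavy indices. The light ones are grouped by a greedy procedure with the following guarantee.

\begin{restatable}{proposition}{Grouping}
\label{prop:groups}
The light indices can be given labels $g(i)\in\mathbb Z_{6k}$ such that each label is carried by at most $d/k$ indices, whose eigenvalues sum to at most $1/2$.
\end{restatable}

\para{Sampling directions}
Draw independent uniform signs $\sigma_1,\dots,\sigma_d$ and, independently, one of three equally likely modes:
\begin{enumerate}[(a)]
\item \emph{Heavy mode.} Draw $\ell\in\mathbb Z_d$ uniformly. Let $\cE$ consist of the pairs $\{i,j\}$ of distinct indices, at least one of them heavy, with $i+j\equiv\ell\pmod d$.
\item \emph{Light mode.} Draw $\ell\in\mathbb Z_{6k}$ uniformly. Let $\cE$ consist of the pairs $\{i,j\}$ of distinct light indices with $g(i)=g(j)$ or $g(i)+g(j)=\ell$.
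\item \emph{Diagonal mode.} Draw $i\in\{1,\dots,d\}$ uniformly and let $\cE=\varnothing$.
\end{enumerate}
The overall probability $p_{ij}$ that $\{i,j\}\in\cE$ equals $1/(3d)$ if the pair contains a heavy index. For light pairs, it equals $1/3$ if the labels agree and $1/(18k)$ if they differ.

The learner plays $X+Z$, observes $y$, and forms the \emph{local estimator} $\hat V$. In modes (a) and (b),
\begin{equation}
\label{eq:LE}
\tag{LE}
Z=\sum_{\{i,j\}\in\cE}\sigma_i\sigma_jw_{ij}E_{ij},
\qquad
\hat V=\frac y2\sum_{\{i,j\}\in\cE}\frac{\sigma_i\sigma_j}{p_{ij}w_{ij}}E_{ij}.
\end{equation}
In mode (c), with $i_0$ a fixed maximizer of $j\mapsto w_{jj}$,
\[
Z=\sigma_iw_{ii}\bigl(u_iu_i^\top-u_{i_0}u_{i_0}^\top\bigr),
\qquad
\hat V=\frac{3d\,y\,\sigma_i}{w_{ii}}\,u_iu_i^\top.
\]
We refer to the whole three-mode scheme as \eqref{eq:LE}. It needs no feasibility adjustment:

\begin{restatable}{proposition}{Feasible}
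\label{prop:feasible}
In every mode, $X+Z\in\cX$ and $\ex Z=0$.
\end{restatable}

%======================================================================
\section{Bandit learning of principal subspaces}
\label{sec:upper}

We now pair each estimator with an update rule, starting with the one that is preferable over moderate horizons.

\subsection{Learning with central exploration}

\begin{restatable}{theorem}{CentralRate}
\label{thm:central}
If \eqref{eq:MMW} is run with the estimator \eqref{eq:CE} and $8\eta rd\le\gamma\le1$, then
\[
\reg_T\le\frac{k\Lambda}{\eta}+\frac{384\,\eta\,dk^2r^2T}{\gamma}+\gamma sT,
\qquad\text{where }\Lambda=\log(d/k).
\]
In particular, for $T\ge dk^3r^2\Lambda/s^2$, the choices $\gamma=\bigl(dk^3r^2\Lambda/(s^2T)\bigr)^{1/3}$ and $\eta=k\Lambda/(20\gamma sT)$ give
\[
\reg_T\le41\,k\,(d\,r^2s\Lambda)^{1/3}\,T^{2/3}.
\]
\end{restatable}

Kot{\l}owski and Neu \cite{KN19} set MMW aside because its analysis does not yield $\sqrt T$ regret under bandit feedback. For $k\ge2$, Section~\ref{sec:lower} will show that its $T^{2/3}$ rate is optimal over a range of horizons. The proof of Theorem~\ref{thm:central} combines Lemma~\ref{lem:energy} with the following estimate, whose exponential form spares us any truncation of the payoffs.

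\begin{restatable}{proposition}{CentralStats}
\label{prop:central}
If $8\eta rd\le\gamma$, the estimator \eqref{eq:CE} satisfies
\[
(i)\ \ \ex[\hat V_t\mid\cF_t]=G_t-\frac{\tr G_t}{d}I,
\qquad
(ii)\ \ \ex\bigl[e^{\eta\hat V_t}-I-\eta\hat V_t\bigm|\cF_t\bigr]\preceq\frac{384\,\eta^2dkr^2}{\gamma}I.
\]
\end{restatable}

\subsection{Learning with local exploration}

The estimator \eqref{eq:LE} grows near the boundary of $\cX$. We compensate for this with the barrier $h(X)=-\log\det X-\log\det(I-X)$ and the update
\begin{equation}
\label{eq:BAR}
\tag{BAR}
X_t=\argmax_{X\in\cX}\Bigl\{\eta\sum_{\tau<t}\tr[\hat V_\tau X]-h(X)\Bigr\}.
\end{equation}
The size of the estimator is then measured by $\|V\|_X^2=\sum_{i,j}w_{ij}^2(u_i^\top Vu_j)^2$.

\begin{restatable}{proposition}{LocalStats}
\label{prop:local}
The estimator \eqref{eq:LE} at $X_t$ satisfies
\[
(i)\ \ \ex[\hat V_t\mid\cF_t]-G_t\in\R I,
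\qquad
(ii)\ \ \|\hat V_t\|_{X_t}\le13\,sd\sqrt k.
\]
\end{restatable}

\begin{restatable}{theorem}{LocalRate}
\label{thm:local}
If \eqref{eq:BAR} is run with the estimator \eqref{eq:LE} and $\eta\le1/(52sd\sqrt k)$, then
\[
\reg_T\le\frac{2d\log T}{\eta}+338\,\eta s^2d^2kT+s.
\]
In particular, for $T\ge16d\log T$, the choice $\eta=(13s)^{-1}\sqrt{\log T/(dkT)}$ gives
\[
\reg_T\le53\,s\sqrt{d^3kT\log T}.
\]
\end{restatable}

Both methods run in polynomial time, with eigendecomposition and scalar root-finding treated as exact operations. For \eqref{eq:BAR}, note that $X_t$ has the same eigenvectors as $\sum_{\tau<t}\hat V_\tau$. An eigenvalue $v$ of this sum corresponds to the solution $\lambda\in(0,1)$ of $(1-\lambda)^{-1}-\lambda^{-1}=\eta v-\kappa$, where $\kappa$ is determined by $\tr X_t=k$.

%======================================================================
\section{The limits of bandit subspace learning}
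\label{sec:lower}

It remains to ask whether another method could do substantially better than the best of these two. Our main theorem rules this out.

\begin{restatable}{theorem}{Minimax}
\label{thm:minimax}
There is a universal constant $c>0$ such that, for all $2\le k\le d/2$, $1\le r\le d$ and $T\ge2$,
\[
c\,\Phi\le\reg_T^*\le53\sqrt{\log(dT)}\;\Phi,
\]
with $\Phi$ given by \eqref{eq:rate}. For $k=1$ and $d\ge2$, one has $\reg_T^*\ge c\min\{T,r\sqrt{dT}\}$.
\end{restatable}

The middle term of $\Phi$ is the smallest for $T$ between $T_1=dk^3r^2/s^2$ and $T_1(d/\max\{r,k\})^6$. For instance, when $r=1$ and $k=2$, the $T^{2/3}$ regime extends from $T\asymp d$ to $T\asymp d^7$. Beyond it, the regret is $d$ times that of Theorem~\ref{thm:BOS}, up to logarithms.

We describe the adversary here and defer the calculations to Appendix~\ref{app:lower}.

\para{The hidden subspace}
Set
\[
a=\min\{r,\lfloor k/2\rfloor\},\qquad n=d-a,\qquad q=k-a,\qquad\rho=q/n.
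\]
Then $n\ge3d/4$, $q\ge k/2$ and $\rho\le1/2$. Also, $a\ge s/3$ if $k\ge2$, while $a=0$ if $k=1$. Write $\R^d=\R^a\oplus\R^n$, and let $\Pi_0$ and $I_n=I-\Pi_0$ be the projectors onto the two summands. We call $\R^a$ the \emph{anchor}. Let $A\in\R^{d\times r}$ have the standard basis of the anchor as its first $a$ columns and zeros elsewhere, so that $AA^\top=\Pi_0$.

Before play begins, the adversary draws $O$ from the Haar measure $\mu$ on $SO(n)$. We view its columns $o_j$ as vectors of $\R^n\subseteq\R^d$ and put $\Pi=\sum_{j\le q}o_jo_j^\top$. The learner will be compared with $\Pi_0+\Pi\in\cP$.

\para{Concealing what has been learned}
Let $\mu_t$ be the posterior law of $O$ given $\cH_t$, and let $M_t=\int\Pi\,d\mu_t$. Let $Q_t$ project onto the span of those eigenvectors of $M_t$ in $\R^n$ whose eigenvalues are at most $2\rho$. Finally, set
\[
B_t=2\rho I_n-Q_tM_tQ_t,\qquad\text{so that}\qquad 0\preceq B_t\preceq2\rho I_n.
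\]

\para{The gain matrices}
Fix a signal strength $0<\theta\le s/(2k)$ and a map $\iota\colon\{1,\dots,q\}\to\{1,\dots,r\}$ that takes each value at most $\lceil q/r\rceil$ times. In every round, the adversary draws the following afresh and independently:
\begin{itemize}
\item independent $\omega_1,\dots,\omega_q$, uniform on $[-1,1]$;
\item a uniformly random $W\in\R^{d\times r}$ with orthonormal columns;
\item a scalar $\xi$ with density $\phi(x)=x^4e^{-x}\mathbf 1\{x>0\}/24$;
\item a noise matrix $U\in\R^{d\times r}$. If $rk\ge5$, then $U=\Gamma/(4\sqrt d)$, where $\Gamma$ is a standard Gaussian matrix conditioned on $\|\Gamma\|\le4\sqrt d$. If $rk\le4$, then $U$ has density proportional to $(1-\|U\|_F^2)_+^4$.
\end{itemize}
With $e_1,\dots,e_r$ the standard basis of $\R^r$, it then sets
\begin{gather}
\label{eq:Y}
S_t=\sqrt\theta\sum_{j=1}^q\omega_j\,Q_to_j\,e_{\iota(j)}^\top,
\qquad
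F_t=\sqrt{\frac{\theta d}{3r}}\,B_t^{1/2}W,
\qquad
Y_t=6A+S_t+F_t,\\
\label{eq:G}
G_t=\frac{e^{-\xi}}{81}\,(Y_t+U)(Y_t+U)^\top.
\end{gather}
The term $S_t$ rewards the undiscovered part of the hidden subspace. The term $F_t$ makes all directions of $\R^n$ equally rewarding under the posterior. The factor $e^{-\xi}$ adds noise in proportion to the total payoff, while $U$ keeps that payoff from being too small.

\para{Regret versus information}
Call round $t$ \emph{anchored} if $k\ge2$ and $\tr[\Pi_0P_t]\ge a/2$. Let $N$ be the expected number of rounds that are not anchored. We measure the learner's progress by $\Delta_t=\|M_t-\rho I_n\|_1$, and we write
\[
\overline{\reg}_T=\ex\sum_{t=1}^T\tr[G_t(\Pi_0+\Pi-P_t)],
\]
where expectations now include the draw of $O$. Theorem~\ref{thm:minimax} follows from two estimates. The first says that the learner pays both for leaving the anchor and for lack of progress.

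\begin{restatable}{proposition}{RegretBound}
\label{prop:regret}
The matrices \eqref{eq:G} are admissible gain matrices and, with $c_0=1/2592$,
\[
\overline{\reg}_T\ge c_0\Bigl(5sN\,\mathbf 1\{k\ge2\}+\frac\theta6\sum_{t=1}^T\bigl(q-5\,\ex\Delta_t\bigr)_+\Bigr).
\]
\end{restatable}

The second limits the progress that each type of round can buy.

\begin{restatable}{proposition}{InfoBound}
\label{prop:info}
There is a universal constant $C_1$ such that, for all $t\le T$,
\[
\ex\Delta_t\le C_1\,q\,\theta\sqrt{\frac{k}{d^3}\Bigl(\frac{T}{s^2}+\frac{d^2N}{r^2k^2}\Bigr)}.
\]
\end{restatable}

The posterior itself may be very complicated. What makes Proposition~\ref{prop:info} possible is that the Fisher information of a round is bounded by a \emph{linear} function of $\Pi$. Its posterior average therefore involves only $Q_tM_tQ_t$, which is at most $2\rho I$ by construction.

Like the lower bound of \cite{BOS26}, ours uses an adaptive adversary. We do not determine the rate against oblivious adversaries, the rate for $k>d/2$, or the exact logarithmic factors.

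%======================================================================
\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section*{Appendix}

Appendix~\ref{app:aux} states the outside results that we use and proves Lemma~\ref{lem:energy}. Appendices~\ref{app:estimates}, \ref{app:upper} and \ref{app:lower} contain the proofs for Sections~\ref{sec:estimates}, \ref{sec:upper} and \ref{sec:lower}.

\section{Auxiliary results}
\label{app:aux}

\begin{lemma}[Abernethy, Hazan and Rakhlin \cite{AHR12}]
\label{lem:AHR}
Let $h$ be a self-concordant barrier for a compact convex set, and let $x_t$ maximize $\eta\sum_{\tau<t}\langle v_\tau,x\rangle-h(x)$. Let $\|\cdot\|_{t,*}$ be the dual of the norm induced by the Hessian of $h$ at $x_t$. If $\eta\|v_t\|_{t,*}\le1/4$ for all $t$, then every $x$ in the relative interior satisfies
\[
\sum_{t=1}^T\langle v_t,x-x_t\rangle\le\frac{h(x)-h(x_1)}{\eta}+2\eta\sum_{t=1}^T\|v_t\|_{t,*}^2.
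\]
\end{lemma}

\begin{lemma}
\label{lem:LSI}
Let $n\ge2$, let $\mu$ be the Haar probability measure on $SO(n)$, and let $f$ be a $C^1$ function on $\R^{n\times n}$ with Euclidean gradient $\nabla f$.
\begin{enumerate}[(i)]
\item If $f\ge0$ and $\int f\,d\mu=1$, then $\KL(f\mu\,\|\,\mu)\le(C/n)\int_{\{f>0\}}\|\nabla f\|_F^2/f\;d\mu$.
\item If $\|\nabla f\|_F\le L$ on $SO(n)$, then $\int f\,d\nu-\int f\,d\mu\le CL\sqrt{\KL(\nu\,\|\,\mu)/n}$ for every probability measure $\nu$ on $SO(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the logarithmic Sobolev inequality on $SO(n)$; see \cite[Chapter~5]{Mec19} for $n\ge3$ and \cite{Wei80} for the circle $SO(2)$. It is usually stated with the Riemannian gradient, whose norm is at most $\|\nabla f\|_F$.

For (ii), Herbst's argument \cite[Chapter~5]{Mec19} turns (i) into $\log\int e^{\lambda(f-\int fd\mu)}d\mu\le C\lambda^2L^2/n$ for $\lambda>0$. By the variational formula for relative entropy, the left side of (ii) is at most $\KL(\nu\,\|\,\mu)/\lambda+C\lambda L^2/n$. It remains to optimize over $\lambda$.
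\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Let $Y=\exp(\log X_t+\eta\hat V_t)$. By the definition of $\capp$, we have $\log X_{t+1}=\log Y+(\log\kappa)I-B$ for some $B\succeq0$ with $BX_{t+1}=B$. Hence
\begin{align*}
\cD(P,Y)-\cD(P,X_{t+1})-\cD(X_{t+1},Y)
&=\tr[(P-X_{t+1})(\log X_{t+1}-\log Y)]\\
&=\tr[B(I-P)]\ge0.
\end{align*}
It follows that $\cD(P,X_{t+1})\le\cD(P,Y)=\cD(P,X_t)-\eta\tr[\hat V_tP]+\tr Y-\tr X_t$. The Golden--Thompson inequality gives $\tr Y\le\tr[X_te^{\eta\hat V_t}]$, which yields the claim.
\end{proof}

%======================================================================
\section{Omitted proofs from Section~\ref{sec:estimates}}
\label{app:estimates}

Here we check that the local sampler is well defined.

\Grouping*

\begin{proof}
Give each light index the weight $\max\{\lambda_i,k/(2d)\}\le1/2$. These weights sum to at most $3k/2$. Starting from singletons, merge two groups whenever their combined weight is at most $1/2$. When this stops, any two groups weigh more than $1/2$ together. There are thus fewer than $6k$ groups, since $3k$ disjoint pairs of groups would weigh more than $3k/2$. Each group weighs at most $1/2$, so its eigenvalues sum to at most $1/2$ and it has at most $d/k$ members. Assign distinct labels to the groups.
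\end{proof}

\Feasible*

\begin{proof}
In all modes $\tr Z=0$, and averaging over the signs gives $\ex Z=0$. We verify $0\preceq X+Z\preceq I$ in the basis $(u_i)$, where $X+Z$ is block diagonal.

In the heavy mode, the pairs in $\cE$ are disjoint. Each gives a $2\times2$ block with diagonal $(\lambda_i,\lambda_j)$ and off-diagonal entry $\pm w_{ij}$. This block lies between $0$ and $I$ because $w_{ij}^2\le\lambda_i\lambda_j$ and $w_{ij}^2\le(1-\lambda_i)(1-\lambda_j)$.

In the light mode, the blocks on the light indices correspond to the orbits of the involution $g\mapsto\ell-g$, so each contains at most two groups. On such a block, $w_{ij}=\sqrt{\lambda_i\lambda_j}$ and $X+Z=vv^\top$ with $v_i=\sigma_i\sqrt{\lambda_i}$. Proposition~\ref{prop:groups} gives $\|v\|^2\le1$.

In the diagonal mode, $Z=0$ if $i=i_0$. Otherwise $\lambda_i$ and $\lambda_{i_0}$ each move by $w_{ii}\le w_{i_0i_0}$. They stay in $[0,1]$ because $w_{jj}=\min\{\lambda_j,1-\lambda_j\}$.
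\end{proof}

%======================================================================
\section{Omitted proofs from Section~\ref{sec:upper}}
\label{app:upper}

In the proofs of the two propositions, we condition on $\cF_t$ and drop the time index.

\subsection{Learning with central exploration}

\CentralStats*

\begin{proof}
Let $P=R+\delta Z$ have the invariant law on $\cP$.

(i) On traceless symmetric matrices, the map $V\mapsto\ex[\tr[VZ]Z]$ is self-adjoint and has trace $\ex\|Z\|_F^2=1$. It commutes with conjugation by orthogonal matrices, which acts irreducibly on this space. It is therefore $1/D$ times the identity. Since $y=\tr[GR]+\delta\tr[GZ]$, $\ex Z=0$ and $\tr Z=0$, we obtain $\ex[yZ]=(\delta/D)(G-(\tr G/d)I)$. Exploration has probability $\gamma$, so (i) follows.

(ii) Let $b=2k/d\le1$. For a unit vector $v$, the variable $v^\top Pv$ has the law $\mathrm{Beta}(k/2,(d-k)/2)$. Thus, for integers $p\ge1$,
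\[
\ex(v^\top Pv)^p=\prod_{i=0}^{p-1}\frac{k+2i}{d+2i}\le p!\,b^p.
\]
The payoff $y$ is a nonnegative combination of such variables with total weight $\tr G\le r$. The inequalities of Minkowski and H\"older give
\[
\ex y^p\le p!\,(rb)^p,\qquad\ex[y^p\,v^\top Pv]\le(p+1)!\,(rb)^p\,b.
\]
Since $\|P-R\|\le1$, we have $(P-R)^p\preceq(P-R)^2\preceq P+(k/d)^2I$ for $p\ge2$. Consequently,
\[
\ex[y^p(P-R)^p]\preceq\frac{3k}{d}\,(p+1)!\,(rb)^p\,I.
\]
Put $x=\eta Drb/(\gamma\delta^2)$. From $D\le d^2$ and $\delta^2\ge k/2$, we get $x\le4\eta rd/\gamma\le1/2$. Expanding the exponential,
\[
\ex\bigl[e^{\eta\hat V}-I-\eta\hat V\bigr]
\preceq\frac{3\gamma k}{d}\sum_{p\ge2}(p+1)x^p\,I
\preceq\frac{24\gamma k}{d}\,x^2I
\preceq\frac{384\,\eta^2dkr^2}{\gamma}I.\qedhere
\]
\end{proof}

\CentralRate*

\begin{proof}
Fix $P\in\cP$, take expectations in Lemma~\ref{lem:energy}, and sum over $t$. Proposition~\ref{prop:central}, together with $\tr P=\tr X_t=k$ and $\cD(P,X_1)=k\Lambda$, gives
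\[
\ex\sum_{t=1}^T\tr[G_t(P-X_t)]\le\frac{k\Lambda}{\eta}+\frac{384\,\eta\,dk^2r^2T}{\gamma}.
\]
Moreover, $\ex[y_t\mid\cF_t]\ge(1-\gamma)\tr[G_tX_t]\ge\tr[G_tX_t]-\gamma s$. This proves the first bound. For the stated parameters, $\gamma\le1$ and $8\eta rd/\gamma=2\gamma s/(5k^2r)\le1$. The three terms then equal $20\gamma sT$, $19.2\,\gamma sT$ and $\gamma sT$, and $\gamma sT=k(dr^2s\Lambda)^{1/3}T^{2/3}$.
\end{proof}

\subsection{Learning with local exploration}

\LocalStats*

\begin{proof}
Write $G_{ij}=u_i^\top Gu_j$.

(i) Given all the draws of the sampler, $y$ has mean $\tr[G(X+Z)]$. In modes (a) and (b), the products $\sigma_i\sigma_j$ are centered and orthonormal, so $\ex[y\sigma_i\sigma_j\mid\cE]=2w_{ij}G_{ij}$ for $\{i,j\}\in\cE$. These two modes contribute $\sum_{i<j}G_{ij}E_{ij}$ to $\ex\hat V$. In mode (c), $\ex[y\sigma_i\mid i]=w_{ii}(G_{ii}-G_{i_0i_0})$, so this mode contributes $\sum_i(G_{ii}-G_{i_0i_0})u_iu_i^\top$. Altogether, $\ex\hat V=G-G_{i_0i_0}I$.

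(ii) In modes (a) and (b), we have $\|\hat V\|_X^2=\tfrac12y^2\sum_{\{i,j\}\in\cE}p_{ij}^{-2}$ with $y\le s$. In mode (a), $|\cE|\le2k$, which gives the bound $9s^2d^2k$. In mode (b), each index lies in at most $2d/k$ pairs, so $|\cE|\le d^2/k$ and the bound is $\tfrac12s^2(d^2/k)(18k)^2=162s^2d^2k$. In mode (c), $\|\hat V\|_X^2\le9s^2d^2$.
\end{proof}

\LocalRate*

\begin{proof}
The function $h$ is a sum of two log-determinant barriers, so it is a self-concordant barrier for $\cX$. It is minimized on $\cX$ at $X_1=R$. In the eigenbasis of $X$, its Hessian is
\[
\nabla^2h(X)[Z,Z]=\sum_{i,j}\Bigl(\frac1{\lambda_i\lambda_j}+\frac1{(1-\lambda_i)(1-\lambda_j)}\Bigr)Z_{ij}^2\ge\sum_{i,j}\frac{Z_{ij}^2}{w_{ij}^2}.
\]
The dual norm in Lemma~\ref{lem:AHR} is thus at most $\|\cdot\|_{X_t}$. By Proposition~\ref{prop:local}(ii), the step-size condition of that lemma holds.

Fix $P\in\cP$ and let $P'=(1-1/T)P+R/T$. Then $P'\succeq R/T$ and $I-P'\succeq(I-R)/T$, so $h(P')-h(R)\le2d\log T$. Lemma~\ref{lem:AHR} and Proposition~\ref{prop:local} yield
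\[
\ex\sum_{t=1}^T\tr[G_t(P'-X_t)]=\ex\sum_{t=1}^T\tr[\hat V_t(P'-X_t)]\le\frac{2d\log T}{\eta}+338\,\eta s^2d^2kT.
\]
Replacing $P'$ by $P$ adds at most $s$, and $\ex[P_t\mid\cF_t]=X_t$ by Proposition~\ref{prop:feasible}. This proves the first bound. The tuned step-size is admissible when $T\ge16d\log T$, and it makes each of the first two terms equal to $26s\sqrt{d^3kT\log T}$.
\end{proof}

%======================================================================
\section{Omitted proofs from Section~\ref{sec:lower}}
\label{app:lower}

We first make the recursive definition of the adversary precise. Since $y_t>0$ almost surely, we may encode the observation as
\begin{equation}
\label{eq:z}
z_t=-\log(81y_t)=\xi-\log\|P_t(Y_t+U)\|_F^2.
\end{equation}
Let $p_t(z\mid O)$ be its density given $(O,\cH_t,P_t)$, in the explicit version \eqref{eq:pt} below. Set
\begin{equation}
\label{eq:bayes}
L_t(O)=\prod_{\tau<t}p_\tau(z_\tau\mid O),\qquad\mu_t=\frac{L_t\,\mu}{\int L_t\,d\mu},
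\end{equation}
with $\mu_t=\mu$ on the null set of histories where this is undefined. The right side involves only $\cH_t$ and $\mu_1,\dots,\mu_{t-1}$. The adversary is therefore well defined and does not depend on the learner's algorithm.

The learner's private randomness is independent of $O$ and affects the observations only through the actions. Hence $\mu_t$ is the conditional law of $O$ given $(\cH_t,P_t)$. We write $\ex_t$ for the conditional expectation given $(\cH_t,P_t)$.

\subsection{The regret estimate}

\RegretBound*

\begin{proof}
We proceed in three steps.

\para{Step 1. Admissibility}
We have $\lceil q/r\rceil\le2k/s$, so $\theta\lceil q/r\rceil\le1$. The columns of $\sum_j\omega_jo_je_{\iota(j)}^\top$ are orthogonal and have squared norm at most $\lceil q/r\rceil$, so $\|S_t\|\le1$. Next,
\[
\|F_t\|^2\le\frac{\theta d}{3r}\cdot\frac{2q}{n}\le\frac{2d}{3n}\le1,
\]
and $\|U\|\le1$ in both cases of its definition. Thus
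\begin{equation}
\label{eq:close}
\|Y_t-6A\|\le2\qquad\text{and}\qquad\|Y_t+U\|\le9.
\end{equation}
Since $\xi>0$ and $Y_t+U$ has $r$ columns, $G_t$ is admissible.

\para{Step 2. The mean gain}
Given $(O,\cH_t,P_t)$, the matrices $S_t$, $F_t$ and $U$ are independent and centered. Using $\ex WW^\top=(r/d)I$, the conditional means of $S_tS_t^\top$ and $F_tF_t^\top$ are $(\theta/3)Q_t\Pi Q_t$ and $(\theta/3)B_t$. By rotation invariance, $\ex UU^\top$ is a multiple of $I$. As $\ex e^{-\xi}/81=2^{-5}/81=c_0$, there is a constant $\upsilon$ with
\[
\ex[G_t\mid O,\cH_t,P_t]=c_0\Bigl(\upsilon I+\Bigl(36-\frac{2\theta\rho}{3}\Bigr)\Pi_0+\frac\theta3\,Q_t(\Pi-M_t)Q_t\Bigr).
\]
We pair this with the traceless matrix $\Pi_0+\Pi-P_t$ and use $\ex_t\Pi=M_t$ and $Q_t\Pi_0=0$. Since $\tr[\Pi_0P_t]\le a$, we obtain
\begin{equation}
\label{eq:oneround}
\ex_t\tr[G_t(\Pi_0+\Pi-P_t)]\ge c_0\Bigl(35\bigl(a-\tr[\Pi_0P_t]\bigr)+\frac\theta3\,v_t\Bigr),
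\end{equation}
where
\[
v_t=\ex_t\tr[\Pi Q_t(\Pi-M_t)Q_t]=\ex_t\|Q_t\Pi Q_t\|_F^2-\|Q_tM_tQ_t\|_F^2\ge0.
\]
If $k\ge2$ and the round is not anchored, then $35(a-\tr[\Pi_0P_t])\ge35a/2\ge5s$.

\para{Step 3. The undiscovered signal}
Let $\bar Q_t=I_n-Q_t$. Since $\Pi$ and $Q_t$ are projectors,
\[
\|Q_t\Pi Q_t\|_F^2=\tr\bigl[(\Pi-\Pi\bar Q_t\Pi)^2\bigr]\ge q-2\tr[\bar Q_t\Pi].
\]
The matrix $M_t-\rho I_n$ is traceless, so its positive part has trace $\Delta_t/2$. On the range of $\bar Q_t$, the eigenvalues of $M_t$ exceed $2\rho$. Hence
\[
\ex_t\tr[\bar Q_t\Pi]=\tr[\bar Q_tM_t]\le2\tr[\bar Q_t(M_t-\rho I_n)]\le\Delta_t.
\]
Also, because $0\preceq M_t\preceq I$ and $\rho\le1/2$,
\[
\|Q_tM_tQ_t\|_F^2\le\tr[M_t^2]=\rho q+\tr[M_t(M_t-\rho I_n)]\le\frac{q+\Delta_t}2.
\]
Together, these give $v_t\ge(q-5\Delta_t)/2$. As $v_t\ge0$, it follows that $\ex v_t\ge(q-5\ex\Delta_t)_+/2$. Summing the expectation of \eqref{eq:oneround} over $t$ completes the proof.
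\end{proof}

\subsection{The information estimate}

Fix $P\in\cP$. The space $\{PY:Y\in\R^{d\times r}\}$ has dimension $m=rk$, and we identify it with Euclidean $\R^m$ through the Frobenius norm. For $z\in\R$ and $v\in\R^m$, define
\[
\psi_z(v)=\phi(z+\log\|v\|^2),\qquad\Psi(z;Y)=\ex_U\,\psi_z\bigl(P(Y+U)\bigr),
\]
with $\psi_z(0)=0$. The function $\psi_z$ vanishes when $\|v\|^2\le e^{-z}$. So, for each $z$, both $\psi_z$ and $\Psi(z;\cdot)$ are $C^2$ with bounded first and second derivatives. By \eqref{eq:z}, with $P=P_t$,
\begin{equation}
\label{eq:pt}
p_t(z\mid O)=\ex_{\omega,W}\,\Psi(z;Y_t).
\end{equation}
For a fixed history, $Y_t$ is affine in $O$, so \eqref{eq:pt} defines a nonnegative $C^1$ function of $O\in\R^{n\times n}$.

Below, derivatives of $\Psi$ are taken in $Y$, and $0/0=0$. Since $\phi'$ and $\phi''$ vanish wherever $\phi$ does, the derivatives of $\psi_z$ and $\Psi$ vanish wherever these functions do. We will repeatedly use the Cauchy--Schwarz inequality in the form
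\begin{equation}
\label{eq:CS}
\Bigl(\int f_1\Bigr)^2\Big/\int f_2\ \le\ \int f_1^2/f_2\qquad(f_1,f_2\ge0).
\end{equation}

\begin{lemma}
\label{lem:hessian}
Let $J(Y)=\int\|\nabla^2\Psi(z;Y)\|^2/\Psi(z;Y)\,dz$, where $\|\cdot\|$ is the operator norm of the Hessian.
\begin{enumerate}[(i)]
\item If $k\ge2$, $\tr[\Pi_0P]\ge a/2$ and $\|Y-6A\|\le2$, then $J(Y)\le C/s^2$.
\item For all $P$ and $Y$, we have $J(Y)\le Cd^2/(rk)^2$.
\item The integral $\int\|\nabla\Psi(z;Y)\|_F\,dz$ is bounded uniformly in $Y$, and $\int\nabla\Psi(z;Y)\,dz=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\phi'$ and $\phi''$ evaluated at $z+\log\|v\|^2$, we have
\[
\nabla\psi_z(v)=\frac{2\phi'\,v}{\|v\|^2},
\qquad
\nabla^2\psi_z(v)=\frac{4\phi''\,vv^\top}{\|v\|^4}+\frac{2\phi'}{\|v\|^2}\Bigl(I-\frac{2vv^\top}{\|v\|^2}\Bigr).
\]
Thus $\|\nabla^2\psi_z(v)\|\le(4|\phi''|+2|\phi'|)/\|v\|^2$. Both $\int(\phi')^2/\phi$ and $\int(\phi'')^2/\phi$ are finite, so \eqref{eq:CS} gives
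\begin{equation}
\label{eq:negmoment}
J(Y)\le C\,\ex_U\|P(Y+U)\|_F^{-4}.
\end{equation}

\para{Part (i)}
We have $\|PA\|_F^2=\tr[\Pi_0P]\ge a/2$ and $\|Y+U-6A\|\le3$. Keeping only the first $a$ columns,
\[
\|P(Y+U)\|_F\ge6\sqrt{a/2}-3\sqrt a\ge\sqrt a\ge\sqrt{s/3}.
\]
The claim follows from \eqref{eq:negmoment}.

\para{Parts (ii) and (iii) for $m\ge5$}
A standard Gaussian $d\times r$ matrix has expected norm at most $\sqrt d+\sqrt r\le2\sqrt d$. By Markov's inequality, the event on which $\Gamma$ is conditioned has probability at least $1/2$. Without the conditioning, $16d\,\|P(Y+U)\|_F^2$ is a noncentral chi-square variable with $m$ degrees of freedom, and it stochastically dominates a central one. Therefore
\[
\ex_U\|P(Y+U)\|_F^{-4}\le\frac{2\,(16d)^2}{(m-2)(m-4)}\le\frac{Cd^2}{m^2}.
\]
With \eqref{eq:negmoment}, this proves (ii). It also bounds $\ex_U\|P(Y+U)\|_F^{-1}$ uniformly in $Y$. For $v\ne0$, we have $\int\|\nabla\psi_z(v)\|\,dz\le C/\|v\|$ and $\int\nabla\psi_z(v)\,dz=0$, so (iii) follows from Fubini's theorem.

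\para{Parts (ii) and (iii) for $m\le4$}
Here we differentiate the density of the noise instead. The vector $PU$ has density $f(v)\propto(1-\|v\|^2)_+^\beta$ on $\R^m$, where $\beta=4+(dr-m)/2\in[4,4d]$. We have
\[
\Psi(z;Y)=\int\psi_z(v)f(v-PY)\,dv,\qquad\text{and}\qquad\int\psi_z(v)\,dz=1\quad\text{for }v\ne0.
\]
Since $f$ is $C^2$ with compact support, this representation gives (iii). By \eqref{eq:CS}, it also gives $J(Y)\le\int\|\nabla^2f\|^2/f$. Writing $x=\|v\|^2<1$,
\[
\frac{\|\nabla^2f(v)\|}{f(v)}\le\frac{4\beta^2x}{(1-x)^2}+\frac{2\beta}{1-x}.
\]
Under $f$, the variable $x$ has the law $\mathrm{Beta}(\alpha,\beta+1)$ with $\alpha=m/2\le2$. Hence
\begin{align*}
\ex\frac{x^2}{(1-x)^4}&=\frac{\alpha(\alpha+1)(\beta+\alpha)(\beta+\alpha-1)}{\beta(\beta-1)(\beta-2)(\beta-3)}\le\frac{C}{\beta^2},\\
\ex\frac1{(1-x)^2}&=\frac{(\beta+\alpha)(\beta+\alpha-1)}{\beta(\beta-1)}\le C.
\end{align*}
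We conclude that $J(Y)\le C\beta^2\le Cd^2$, which is (ii) because $m\le4$.
\end{proof}

\InfoBound*

\begin{proof}
We bound the Fisher information of one round, add up over rounds, and convert the result into a bound on $\Delta_t$.

\para{Step 1. A single round}
Fix $\cH_t$ and $P_t$, so that $Q_t$ and $B_t$ are fixed as well. The density \eqref{eq:pt} depends on $O$ only through $o_1,\dots,o_q$. For $j\le q$, let $g_j\in\R^d$ and $H_j\in\R^{d\times d}$ be the gradient and Hessian of $\Psi(z;\cdot)$ with respect to column $\iota(j)$, evaluated at $Y_t$. By \eqref{eq:Y},
\[
\nabla_{o_j}p_t=\sqrt\theta\,Q_t\,\ex_{\omega,W}[\omega_jg_j],
\qquad
\frac{\partial g_j}{\partial\omega_j}=\sqrt\theta\,H_jQ_to_j.
\]
For $\omega_j$ uniform on $[-1,1]$ and $\varphi\in C^1$, integration by parts gives $\ex[\omega_j\varphi(\omega_j)]=\tfrac12\ex[(1-\omega_j^2)\varphi'(\omega_j)]$. Consequently,
\[
\nabla_{o_j}p_t=\frac\theta2\,Q_t\,\ex_{\omega,W}\bigl[(1-\omega_j^2)H_j\bigr]\,Q_to_j.
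\]
Now $\Psi$ depends on $Y$ only through $P_tY$, so $H_j=H_jP_t$. Moreover $\|H_j\|\le\|\nabla^2\Psi(z;Y_t)\|$, and $\sum_{j\le q}\|P_tQ_to_j\|^2=\tr[P_tQ_t\Pi Q_t]$. It follows that
\[
\|\nabla_Op_t(z\mid O)\|_F^2\le\frac{\theta^2}4\tr[P_tQ_t\Pi Q_t]\,\bigl(\ex_{\omega,W}\|\nabla^2\Psi(z;Y_t)\|\bigr)^2.
\]
Let $K_t=1/s^2$ if round $t$ is anchored and $K_t=d^2/(rk)^2$ otherwise. Divide by $p_t$ and integrate in $z$. By \eqref{eq:CS}, \eqref{eq:close} and Lemma~\ref{lem:hessian},
\[
\int\frac{\|\nabla_Op_t(z\mid O)\|_F^2}{p_t(z\mid O)}\,dz\le C\theta^2K_t\tr[P_tQ_t\Pi Q_t]\qquad\text{for }O\in SO(n).
\]
The definition of $Q_t$ gives $\ex_t\tr[P_tQ_t\Pi Q_t]=\tr[P_tQ_tM_tQ_t]\le2\rho k$. So the score $\Xi_t=\nabla_O\log p_t(z_t\mid O)$ satisfies
\begin{equation}
\label{eq:score}
\ex\|\Xi_t\|_F^2\le C\theta^2\rho k\;\ex K_t.
\end{equation}

\para{Step 2. Adding up the rounds}
By Lemma~\ref{lem:hessian}(iii) and Fubini's theorem, $\int\nabla_Op_t(z\mid O)\,dz=0$. The gradient vanishes wherever $p_t$ does, so $\ex[\Xi_t\mid O,\cH_t,P_t]=0$. Earlier scores are functions of $(O,\cH_t)$, and hence the scores are orthogonal in $L^2$. Applying Lemma~\ref{lem:LSI}(i) to the density in \eqref{eq:bayes}, and then using \eqref{eq:score}, we get
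\begin{equation}
\label{eq:KL}
\begin{aligned}
\ex\KL(\mu_t\,\|\,\mu)
&\le\frac Cn\,\ex\int\|\nabla\log L_t\|_F^2\,d\mu_t
=\frac Cn\sum_{\tau<t}\ex\|\Xi_\tau\|_F^2\\
&\le\frac{C\theta^2qk}{n^2}\Bigl(\frac T{s^2}+\frac{d^2N}{r^2k^2}\Bigr).
\end{aligned}
\end{equation}

\para{Step 3. From entropy to the posterior mean}
Let $V$ be symmetric with $\|V\|\le1$. The function $O\mapsto\tr[V\Pi]=\sum_{j\le q}o_j^\top Vo_j$ has gradient of norm at most $2\sqrt q$ on $SO(n)$, and $\int\Pi\,d\mu=\rho I_n$. Lemma~\ref{lem:LSI}(ii) therefore gives
\[
\tr[V(M_t-\rho I_n)]\le C\sqrt{q\KL(\mu_t\,\|\,\mu)/n}.
\]
The supremum of the left side over $V$ is $\Delta_t$. The proposition follows from Jensen's inequality, \eqref{eq:KL} and $n\ge3d/4$.
\end{proof}

\subsection{The minimax rate}

\Minimax*

\begin{proof}
We treat the two directions in turn.

\para{Upper bound}
The bound $sT$ holds for every learner. If the horizon condition of Theorem~\ref{thm:central} fails, then $sT\le k(dr^2s\Lambda)^{1/3}T^{2/3}$. If that of Theorem~\ref{thm:local} fails, then $sT\le4s\sqrt{dT\log T}$. The tuned bounds of both theorems thus apply to $\reg_T^*$ for every $T\ge2$. Take the smallest of the three bounds and use $\max\{1,\Lambda^{1/3}\}\le\sqrt{\log(dT)}$.

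\para{Lower bound}
For $k=1$, let $\Phi$ stand for $\min\{T,r\sqrt{dT}\}$. Fix a learner and run the adversary \eqref{eq:G} with
\[
\theta=\frac{\varepsilon\Phi}{kT},\qquad\varepsilon=\min\Bigl\{\frac12,\frac1{15C_1}\Bigr\}.
\]
This choice satisfies $\theta\le s/(2k)$ because $\Phi\le sT$. Each value of $O$ defines an admissible adversary and a fixed comparator $\Pi_0+\Pi$. So some value of $O$ has $\reg_T\ge\overline{\reg}_T$, and it suffices to bound $\overline{\reg}_T$ from below.

If $k\ge2$ and $sN\ge\Phi$, Proposition~\ref{prop:regret} gives $\overline{\reg}_T\ge5c_0\Phi$. In the remaining cases, we claim that
\begin{equation}
\label{eq:budget}
\frac{\theta^2k}{d^3}\Bigl(\frac T{s^2}+\frac{d^2N}{r^2k^2}\Bigr)
=\varepsilon^2\Bigl(\frac{\Phi^2}{s^2d^3kT}+\frac{\Phi^2N}{d\,r^2k^3T^2}\Bigr)\le2\varepsilon^2.
\end{equation}
If $k\ge2$ and $N<\Phi/s$, the two fractions in the middle expression are at most $1$, by the third and second terms of \eqref{eq:rate} respectively. If $k=1$, then $s=1$, $N=T$ and $\Phi^2\le r^2dT\le d^3T$, so both fractions are again at most $1$.

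Proposition~\ref{prop:info} and \eqref{eq:budget} now give $\ex\Delta_t\le\sqrt2\,C_1\varepsilon q\le q/10$ for all $t\le T$. Since $q\ge k/2$, Proposition~\ref{prop:regret} yields
\[
\overline{\reg}_T\ge\frac{c_0\,\theta qT}{12}\ge\frac{c_0\,\varepsilon}{24}\,\Phi.\qedhere
\]
\end{proof}

%======================================================================
\end{document}
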